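# A Torelli theorem for Gizatullin surfaces, their orbits, and the density property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give equations for all smooth Gizatullin surfaces and attach to each an invariant made of one-variable polynomials. This invariant classifies the surfaces of $(-1)$-type, and every Gizatullin surface is an isotrivial degeneration of the one of $(-1)$-type with the same invariant. We show that surfaces not of $(-1)$-type exist. For surfaces of $(-1)$-type we determine the open orbit of the automorphism group exactly. Finally, we prove Andrist's conjecture that every homogeneous Gizatullin surface has the algebraic density property, as a case of a criterion valid in all dimensions.

## 1. Introduction

We work over $\mathbb C$. By Gizatullin's theorem [Gi], a smooth affine surface other than $(\mathbb C^*)^2$ has an orbit of its automorphism group with finite complement exactly when it can be completed by a chain of smooth rational curves. We call these *Gizatullin surfaces*, leaving out $\mathbb A^2$ and $\mathbb A^1\times\mathbb C^*$.

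Such a surface $V$ has a *standard completion* $X$ [FKZ1]. Its boundary is a chain $C_{-1}+C_0+C_1+\dots+C_N$ with self-intersections $0,0,-a_1,\dots,-a_N$, where $N\ge1$ and $a_i\ge2$. The curves $C_1,\dots,C_N$ lie in one fibre of the pencil $|C_{-1}|$. The other components of that fibre are the *feathers*. If they are all $(-1)$-curves, $X$ is a *$(-1)$-completion*. We say that $V$ is *of $(-1)$-type* if it has a $(-1)$-completion.

### Previous results

*Isomorphism.* Danilov and Gizatullin [DG] proved that $V$ is determined by $N$ when all $a_i=2$. The cases $N\le2$ are treated by Blanc and Dubouloz [BD1, BD2]. Flenner, Kaliman and Zaidenberg described the completions of $\mathbb C^*$-surfaces [FKZ1]. They then introduced a configuration invariant, proved it complete for their "special" surfaces [FKZ2], and classified Gizatullin surfaces up to deformation [FKZ3].

*Orbits.* Gizatullin conjectured that $V$ is always homogeneous. Kovalenko [Ko1] gave counterexamples. For surfaces of $(-1)$-type he found finite invariant sets, and he gave the orbit decomposition when all feathers lie on one boundary component [Ko2].

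*Density.* A smooth affine variety has the *algebraic density property* if its complete algebraic vector fields generate the Lie algebra of all algebraic vector fields. This was known for $N=1$ [KK2], for $N=2$ [AKP], and for Danilov–Gizatullin surfaces [Do]. Andrist [An] treated surfaces with reduced degenerate fibre and conjectured the property for all homogeneous Gizatullin surfaces. The known general criteria require compatible pairs or tuples of vector fields [KK1, AFHKS, ADFHK].

### The surfaces $V(\alpha,Q,c)$

A *type* is a sequence $\alpha=(\alpha_1,\dots,\alpha_N)$ of positive integers with $\alpha_1=\alpha_N=1$ such that every
$$k_i=(\alpha_{i-1}+\alpha_{i+1})/\alpha_i$$
is an integer. Here $\alpha_0=\alpha_{N+1}=0$. The index $i$ is *outer* if $\alpha_i=1$, and *inner* otherwise. A *block* $[p,q]$ is an interval between consecutive outer indices.

In a block, a maximal inner $\alpha_i$ is the sum of its neighbours. By induction there are therefore unique integers $\beta_i$ such that the vectors $(\alpha_i,\beta_i)$, $p\le i\le q$, arise from $(1,0),(1,1)$ by repeatedly inserting the sum of two neighbours.

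A *pair* $(\alpha,Q)$ consists of a type and nonzero polynomials $Q_1,\dots,Q_N$ with simple roots. We require $k_i+\deg Q_i\ge2$ for all $i$, and $Q_i(0)\ne0$ for inner $i$. *Equivalence* of pairs is generated by reversing the order and by the substitutions
$$\tilde Q_i(\gamma_iz+b_i)=\gamma_{i-1}\gamma_{i+1}\gamma_i^{-k_i}\,Q_i(z),$$
where $\gamma_0,\dots,\gamma_{N+1}\in\mathbb C^*$, $b_i\in\mathbb C$, and $b_i=0$ for inner $i$.

A *datum* $(\alpha,Q,c)$ is a pair together with constants $c_p^+,c_q^-$ for each block $[p,q]$. Put $c_i^\pm=0$ for inner $i$, and $c_0^+=c_{N+1}^-=0$. Set
$$P_i(z)=\begin{cases}(z-c_i^-)^{\alpha_{i-1}}(z-c_i^+)^{\alpha_{i+1}}Q_i(z)&i\text{ outer},\\ z^{k_i}Q_i(z)&i\text{ inner}.\end{cases}\tag{1}$$
The constants $c_1^-$ and $c_N^+$ do not occur, and conditions on them are to be ignored. Define $z_0=x$, $z_1=y$, and $z_2,\dots,z_{N+1}\in\mathbb C(x,y)$ by
$$u_{i-1}v_{i+1}=P_i(z_i),\qquad\text{where } u_i=z_i-c_i^+,\quad v_i=z_i-c_i^-.\tag{2}$$
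Let $V(\alpha,Q,c)=\operatorname{Spec}\mathbb C[z_0,\dots,z_{N+1}]$.

### Results

**Theorem A.**

1. *Each standard completion of a Gizatullin surface $V$ yields a datum with $V\cong V(\alpha,Q,c)$. The equivalence class $I(V)$ of $(\alpha,Q)$ depends only on $V$.*
2. *The map $I$ is a bijection from isomorphism classes of surfaces of $(-1)$-type onto equivalence classes of pairs. Its inverse sends $(\alpha,Q)$ to $V(\alpha,Q,c)$, for any $c$ with all $Q_i(c_i^\pm)\neq0$.*
3. *Every Gizatullin surface $V$ is a fibre of a smooth family over a curve whose other fibres are all isomorphic to the surface of $(-1)$-type with invariant $I(V)$. The family has a relative standard completion.*

The invariant $I$ is strictly finer than the configuration invariant of [FKZ2], which records each root set separately. For example, take $\alpha=(1,1,1)$, $Q_1=Q_3=z^2-1$ and $Q_2=\kappa(z^2-1)$. These surfaces all have the same configuration invariant, but two of them are isomorphic only when $\kappa'=\pm\kappa$.

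Let $\Sigma\subset V$ be the union of the sets
$$\{u_{i-1}=Q_i(z_i)=Q_j(z_j)=v_{j+1}=0\}$$
over all inner indices $i\le j$ in a common block with $\alpha_i-\beta_i\ge2$ and $\beta_j\ge2$.

**Theorem B.** *For every Gizatullin surface, $\Sigma$ is finite and $\operatorname{Aut}(V)$-invariant. If $V$ is of $(-1)$-type, then $V\setminus\Sigma$ is a single orbit. In that case $V$ is homogeneous if and only if, on every block, $\alpha$ has the form $(1,2,\dots,n,1)$ or $(1,n,\dots,2,1)$ with $n\ge1$.*

For example, take $\alpha=(1,3,2,3,1)$, $Q=(1,z-1,1,z-1,1)$ and $c=0$. Then $\Sigma$ consists of the three points $(0,0,1,\omega,1,0,0)$ with $\omega^3=1$. Exceptional points like these, with $i<j$, do not appear in the description in [Ko2].

**Theorem C.** *There is a Gizatullin surface which is not of $(-1)$-type.*

Thus the restriction in Theorem A(2) is necessary. By Theorem A(3), Gizatullin surfaces have no coarse moduli space, and every invariant with values in a Hausdorff space that varies continuously in families factors through $I$. We do not enumerate the surfaces that are not of $(-1)$-type.

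A smooth affine variety is *flexible* if locally nilpotent vector fields span each tangent space.

**Theorem D.** *Let $W$ be a smooth flexible affine variety of dimension $n\ge2$. If $n\ge3$, assume that $\mathcal O(W)$ is integral over the subalgebra generated by the kernels of the nonzero complete algebraic vector fields. Then $W$ has the algebraic density property. In particular, the property holds for:*

- *every homogeneous Gizatullin surface;*
- *every smooth flexible affine variety with a nontrivial $\mathrm{SL}_2$-action.*

The functions $z_i$ are the correspondence fibrations of [FKZ2]. Relations of the shape (2) also occur in the deformation theory of cyclic quotient singularities [Ch]. The proof of Theorem D develops the bracket identity of [KK1].

## 2. Equations

We use three known facts about a standard completion $X$ of $V$.

**(F1)** [FKZ1, Lemma 2.19]. The pencils $|C_{-1}|$ and $|C_0|$ define a birational morphism $(x,y):X\to\mathbb P^1\times\mathbb P^1$. It is a composition of blow-ups over $\{x=0,\ y\ne\infty\}$, and $C_1$ is the strict transform of $\{x=0\}$.

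Since $V$ is affine and the fibre is a tree, the feathers are disjoint and each meets the boundary once. A feather is *born on* $C_i$ if it is created by blowing up a point of $C_i$.

**(F2)** [FKZ2, Proposition 2.3.3], [BD1, Theorem 3.0.2 and Lemma 2.2.3]. Any two standard completions of $V$ are connected by a chain of *reversions* and *shifts*. A shift keeps $X\setminus C_{-1}$ and replaces $(x,y)$ by $(x,y+xg(x))$, with $g\in\mathbb C[x]$ arbitrary. Reversion is recalled below.

**(F3)** [FKZ2, Proposition 3.3.1]. Reversion reverses the sequence whose $i$-th term is the number of feathers born on $C_i$.

Write $C_i^\circ=C_i\setminus C_{i-1}\cong\mathbb A^1$. Curves keep their names under birational transformations.

### The functions $z_i$

Put $X_0=X$ and $A_0=C_{-1}$. Inductively, $X_{i-1}$ has boundary chain
$$A_0+\dots+A_{i-1}+C_{i-1}+\dots+C_N,\qquad A_{i-1}^2=C_{i-1}^2=0.$$
Perform $a_i$ elementary transformations at the fibre $C_{i-1}$, each centred on the section $A_{i-1}$. This replaces $C_{i-1}$ by a fibre $A_i$ and gives $X_i$. The standard completion $X_N$, with its boundary read backwards, is the reversion of $X$.

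Let $z_i\in\mathcal O(V)$ be a function with polar divisor $A_i$ on $X_i$, or equivalently $C_{i-1}$ on $X_{i-1}$. This defines $z_0,\dots,z_{N+1}$ up to affine changes. We take $z_0=x$ and $z_1=y$.

The function $z_i$ is a coordinate on $C_i^\circ$. It is a constant $c_i^+$ on $C_{i+1}\cup\dots\cup C_N$, and a constant $c_i^-$ on $A_0\cup\dots\cup A_{i-2}$. Normalize $c_{N+1}^-=0$ and define $u_i,v_i$ as in (2). Since $X$ and $X_i$ agree near $C_i^\circ$,
$$1/v_{i+1}\text{ is a local equation of }C_i\text{ along }C_i^\circ\subset X.\tag{3}$$

**Lemma 2.1.** *For $1\le i\le N$ there is a polynomial $P_i$ with $u_{i-1}v_{i+1}=P_i(z_i)$.*

*Proof.* On a general fibre of $z_i:X_i\to\mathbb P^1$, the function $u_{i-1}$ has a single zero, on $C_i$, and a single pole, on $A_{i-1}$. The function $v_{i+1}$ has the opposite divisor. So their product is a rational function of $z_i$.

Every finite fibre of $z_i$ is connected, meets $A_{i-1}$ and $C_i$, and avoids $A_i$. Hence it meets $V$. The product is regular on $V$, so it is a polynomial in $z_i$. ∎

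By (3), $P_i$ is determined up to a scalar by requiring $u_{i-1}/P_i(z_i)$ to be a local equation of $C_i$ along $C_i^\circ$.

### The datum of a completion

**Lemma 2.2.** *There is a type $\alpha$ such that the blow-ups in (F1) can be performed in the following order, starting with $p=1$.*

- *(a) Blow up a finite set $\Lambda_p\subset C_p^\circ$. Stop if $p=N$.*
- *(b) Let $[p,q]$ be the block starting at $p$. Blow up a point $o_p\in C_p^\circ$, creating $C_q$. Then blow up nodes of the chain between $C_p$ and $C_q$, following the construction of the vectors $(\alpha_i,\beta_i)$. This creates $C_{p+1},\dots,C_{q-1}$.*
- *(c) Blow up finite sets $\Lambda_i\subset C_i^\circ\setminus C_{i+1}$ for $p<i<q$. Repeat with $q$ in place of $p$.*

*The curves created in (a) and (c) are the feathers, and $a_i=k_i+|\Lambda_i|$.*

*Proof.* Valencies in the dual tree never decrease under blow-ups. So at every stage the feathers are ends of the tree. The boundary components already present form a chain, because a branch point would persist.

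Hence a feather is born at a point lying on exactly one component, and this component belongs to the boundary. A boundary component is born either at a node of the chain or at another point of its last component. Blow-ups at distinct points commute, which gives the stated order. The formula for $a_i$ follows by counting blow-ups. ∎

We identify the points of $C_p$ before and after (a). Then $X$ is a $(-1)$-completion exactly when $o_p\notin\Lambda_p$ for all $p$.

For outer $p$ put $\zeta_p=v_p^{\alpha_{p-1}}/u_{p-1}$. In particular $\zeta_1=1/x$.

**Proposition 2.3.** *For inner $i$, normalize $z_i$ to vanish at $C_i\cap C_{i+1}$. Then all $P_i$ have the form (1), where $Q_i$ has the simple roots $z_i(\Lambda_i)$. Just before step (a), $1/\zeta_p$ is a local equation of $C_p$ along $C_p^\circ$.*

*Proof.* The last assertion holds for $p=1$. Assume it for $p$. For each $i$ let $Q_i$ be a polynomial with simple roots $z_i(\Lambda_i)$; we adjust its scalar factor when we identify $P_i$.

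After (a), the function $\xi=1/(\zeta_pQ_p(z_p))$ is a local equation of $C_p$ along $C_p^\circ$. If $p=N$, this proves (1) for $P_N$. Otherwise $\xi$ and $\eta=u_p$ are local coordinates at $o_p$, and step (b) is toric in these coordinates.

Let $Y$ be the surface after (b). Put
$$t_i=\eta^{\alpha_i}\xi^{-\beta_i}\quad(p\le i\le q),\qquad t_{q+1}=1/\xi.$$
On $Y$, the function $t_i$ is a coordinate on $C_i^\circ$ and vanishes on $C_{i+1},\dots,C_q$. The function $1/t_{i+1}$ is a local equation of $C_i$ along $C_i^\circ$. Also
$$t_{i-1}t_{i+1}=t_i^{k_i}\quad(p<i<q),\qquad t_{q-1}t_{q+1}=t_q^{\alpha_{q-1}}.$$

Since $u_{p-1}=v_p^{\alpha_{p-1}}u_p^{\alpha_{p+1}}Q_p(z_p)/t_{p+1}$, we obtain (1) for $P_p$, and $v_{p+1}=t_{p+1}$.

We claim that for $p<i\le q$, both $u_{i-1}/t_{i-1}$ and $v_i/t_i$ are units near $C_i\cup\dots\cup C_q$ on $Y$. This holds for $i=p+1$. Suppose it holds for some $i<q$. Then $v_i$ vanishes on $C_{i+1}$, so $c_i^-=c_i^+=0$, and
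$$u_{i-1}=\text{unit}\cdot z_i^{k_i}/t_{i+1}.$$
After (c), a local equation of $C_i$ is $1/(t_{i+1}Q_i(z_i))$. Hence $P_i=z^{k_i}Q_i$ and $v_{i+1}=\text{unit}\cdot Q_i(z_i)t_{i+1}$. Since $Q_i(0)\ne0$, the claim holds for $i+1$.

For $i=q$ the claim gives $1/\zeta_q=\text{unit}\cdot\xi$, which completes the induction. ∎

So a standard completion yields a datum. Affine changes of the $z_i$ change $(\alpha,Q)$ by exactly the substitutions in §1. Induction in (2) gives, in a block $[p,q]$ and for $p<l\le q$,
$$v_l=u_p^{\alpha_l}\zeta_p^{\beta_l}\prod_{p\le j<l}Q_j(z_j)^{\alpha_j\beta_l-\alpha_l\beta_j},\qquad
\zeta_q=\zeta_p\prod_{p\le j<q}Q_j(z_j)^{\alpha_j}.\tag{4}$$
All exponents in (4) are positive.

**Realization.** Conversely, take any datum and define the $z_i$ by (2). Perform (a)–(c) with
$$\Lambda_i=\{Q_i(z_i)=0\},\qquad o_p=\{z_p=c_p^+\}.$$
This makes sense at each step, because the computation above gives $v_i=\text{unit}\cdot t_i$, so that $z_i$ is a coordinate on $C_i^\circ$. A feather through $o_p$ has local equation $\eta=0$. After (b) it meets $C_q$ at $z_q=c_q^-$.

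Suppose that no $\Lambda_q$ meets an earlier feather. Then every feather meets the boundary. As in [FKZ1, proof of Lemma 4.1], the boundary then supports an ample divisor. We obtain a standard completion of a Gizatullin surface, and by Proposition 2.3 it has the given datum. This applies in particular when all $Q_p(c_p^+)\ne0$, and then it gives a $(-1)$-completion.

**Proposition 2.4.** *The ring $\mathcal O(V)$ is finite over $\mathbb C[z_0,z_{N+1}]$ and equals $\mathbb C[z_0,\dots,z_{N+1}]$.*

*Proof.* Let a sequence in $V$ converge to a point of $C_i^\circ$, with $0\le i\le N$. Then $z_i$ stays bounded and $z_{i+1}\to\infty$. Since $\deg P_j=a_j\ge2$, relation (2) gives successively $z_{j+1}/z_j\to\infty$ for $j>i$. Thus $(z_0,z_{N+1}):V\to\mathbb A^2$ is proper, hence finite.

We have $\mathcal O(V)\subset\mathbb C[x^{\pm1},y]$. Let $\ell(f)\in\mathbb Z^2$ be the leading exponent of $f$, comparing $y$-degrees first and then $x$-degrees. The vectors $\ell_i=\ell(z_i)$ satisfy
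$$\ell_0=(1,0),\qquad \ell_1=(0,1),\qquad \ell_{i+1}=a_i\ell_i-\ell_{i-1}.$$
Their second coordinates increase, and consecutive vectors form positively oriented bases of $\mathbb Z^2$. So they generate the monoid of lattice points in the cone $K$ spanned by $\ell_0$ and $\ell_{N+1}$.

The degree $d=\deg_yz_{N+1}$ of $\mathbb C(x,y)$ over $\mathbb C(z_0,z_{N+1})$ equals the index of $\mathbb Z\ell_0+\mathbb Z\ell_{N+1}$. Thus the valuation $-\ell$ is totally ramified, and $d\,\ell(f)=\ell(\operatorname{Norm}f)$.

For $f\in\mathcal O(V)$ the norm lies in $\mathbb C[z_0,z_{N+1}]$, so $\ell(f)\in K$. We can therefore lower $\ell(f)$ by subtracting a scalar multiple of a monomial in the $z_i$. This process terminates, because $K\cap\mathbb Z^2$ is well ordered. ∎

## 3. Proof of Theorem A

**Lemma 3.1.** *Reversion reverses $\alpha$ and $Q$, and interchanges $c^+$ and $c^-$.*

*Proof.* The reversed completion has the functions $z_{N+1},\dots,z_0$ and the same relations (2). By (F3), the sequence $k_i=a_i-|\Lambda_i|$ is reversed, and this sequence determines $\alpha$. Now (1) determines the $Q_i$. ∎

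**Lemma 3.2.** *Consider a shift, and mark its functions by a tilde. Normalize them by $\tilde z_i|_{C_i}=z_i|_{C_i}$ for $1\le i\le N$, and scale $\tilde z_{N+1}$ suitably. Then $\alpha$, $Q$ and $c^+$ are unchanged.*

*For a family of shifts $y+s\,xg(x)$, the resulting functions $z_i^{(s)}$ lie in $\mathcal O(V)[s]$, and the constants $c_i^-(s)$ lie in $\mathbb C[s]$.*

*Proof.* The blow-ups of Lemma 2.2 are unchanged. Hence so are $\alpha$, $c^+$, and the roots of each $Q_i$. It remains to compare leading coefficients.

Let $i<N$. By (3), $\tilde v_{i+1}/v_{i+1}$ is a unit on the affine line $C_i^\circ$, so it is constant there. Its restriction to $C_{i+1}$ takes the value $1$ at $C_i\cap C_{i+1}$. Therefore
$$\tilde v_{i+1}/v_{i+1}=1\quad\text{on }C_i.\tag{5}$$
At $C_{i-1}\cap C_i$, both $\tilde u_{i-1}$ and $u_{i-1}$ are local equations of $C_i$. They agree on $C_{i-1}$, so their ratio is $1$ at that point. Hence $\tilde P_i(z)/P_i(z)\to1$ as $z\to\infty$, and $\tilde Q_i=Q_i$. For $i=N$ we arrange this by scaling $\tilde z_{N+1}$.

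The second assertion follows by induction on $i$. The leading $y$-coefficient of $u_{i-1}^{(s)}$ is a nonzero monomial in $x$ independent of $s$. Division in (2) therefore gives $v_{i+1}^{(s)}\in\mathbb C[x^{\pm1},y][s]$. Each specialization is regular on $V$ and, if $i<N$, at the generic point of $C_{i+1}$. The same then holds for each coefficient. Finally, $c_{i+1}^-(s)=(z_{i+1}-v_{i+1}^{(s)})|_{C_{i+1}}$. ∎

Fact (F2), Proposition 2.4 and these two lemmas prove **Theorem A(1)**.

Let $\sigma$ be the birational map $(x,y)\mapsto(x,y+xg(x))$. The recursion (2) shows:
$$\text{if }\tilde c_l^-=c_l^-\text{ for all }l<q,\text{ then }\tilde v_l=v_l\circ\sigma\text{ for all }l\le q.\tag{6}$$

We shall compute $\sigma$ along curves in $\{x=0\}$ from the vector field $xg(x)\partial_y$. Suppose this field is regular along such a curve, tangent to it, and complete on it. Then its local flow extends $\sigma$ holomorphically across the curve.

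**Lemma 3.3.** *Let $X$ be a $(-1)$-completion and let $p$ be the $h$-th outer index. Put $\theta=x^h\partial_y$, and let $\sigma_s$ be its flow.*

1. *Suppose $[p,q]$ is a block. Then the shift $y+sx^h$ fixes $c_l^-$ for $l<q$, and $c_q^-(s)=c_q^--\gamma s$ with $\gamma\ne0$.*
2. *In the same situation, let $F$ be a feather born on $C_i$ with $i<q$. If $i\ge p$ and $\alpha_i-\beta_i=1$, the flow acts on $F\cap V\cong\mathbb A^1$ by nontrivial translations. Otherwise it fixes $F\cap V$ pointwise.*
3. *If $p=N$, the flow is a $\mathbb G_a$-action on $V$. It translates the feathers born on $C_N$ nontrivially.*

*Proof.* No point $o_l$ lies on a feather. So before step (a) there are local coordinates $x$ and $y_p=(y-\varphi(x))/x^{h-1}$ along $C_p^\circ$, for some polynomial $\varphi$. In them, $\theta=x\,\partial/\partial y_p$. If $p<N$ we arrange $y_p(o_p)=0$. Then step (b) is toric in $(x,y_p)$, and $\sigma_s$ adds $s$ to the coordinate $y_p/x$ of $C_q^\circ$.

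For $p\le i<q$, use monomial coordinates $t=y_p^{\alpha_i}x^{-\beta_i}$ and $\rho$ along $C_i$ away from its nodes, with $C_i=\{\rho=0\}$. For $i=p$ take $\rho=x$. Put $e=\alpha_i-\beta_i\ge1$, which is the order of $x/y_p$ along $C_i$. Then
$$\theta t=\text{unit}\cdot\rho^e,\qquad\theta\rho=O(\rho^{e+1}).$$
Along the feather born at $t=t_0$ we have coordinates $\rho$ and $w=(t-t_0)/\rho$, and
$$\theta w=\text{unit}\cdot\rho^{e-1}+O(\rho^e).$$
Thus $\theta$ vanishes at the general point of $C_i$. On the feather it is a nonzero constant field if $e=1$, and zero otherwise. The same computation applies when $i=p=N$.

On an earlier block, $\theta$ is a positive power of $x$ times the field belonging to that block. So it vanishes on the corresponding boundary components and feathers. The assertions now follow from (6). ∎

**Proof of Theorem A(2).** Start with a $(-1)$-completion. Apply Lemma 3.3(1) to the blocks from left to right. This gives the $c_q^-$ any prescribed values, without changing $\alpha$, $Q$ or $c^+$.

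Choose values with $Q_q(c_q^-)\ne0$. By Lemma 3.1 the reversion is then a $(-1)$-completion. Its shifts give the $c_p^+$ any prescribed values, without changing $c^-$.

By Proposition 2.4, $V\cong V(\alpha,Q,c)$ for every $c$ with all $Q_i(c_i^\pm)\ne0$. Equivalent pairs give isomorphic surfaces, by affine changes of the $z_i$ and reversion. So $I$ is injective on surfaces of $(-1)$-type. It is surjective by the realization in §2. ∎

**Proof of Theorem A(3).** Run the realization with each $c_p^+$ replaced by $c_p^++s$, where $s\in\mathbb A^1$ is a parameter. The computation in Proposition 2.3 is unchanged. It shows that each centre is a disjoint union of sections over $\mathbb A^1$.

We get a smooth projective family with a relative normal crossing chain, whose fibre at $0$ is $X$. For all but finitely many $s$ we have $Q_p(c_p^++s)\ne0$ for all $p$. Delete the nonzero exceptional values of $s$ and apply part (2). ∎

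## 4. Proof of Theorem B

**Lemma 4.1.** *Let $\lambda\ne c_i^\pm$ be a root of $Q_i$, and let $F$ be the corresponding feather. Then*
$$F\cap V=\{z_i=\lambda,\ u_{i-1}=0\},$$
*and $v_{i+1}$ is a coordinate on this affine line. The functions $z_{i+1},z_{i+2},\dots$ restrict to polynomials of strictly increasing degree.*

*Proof.* Consider the birational morphism $(z_{i-1},z_i):X_{i-1}\to\mathbb P^1\times\mathbb P^1$. Its fibre over $(c_{i-1}^+,\lambda)$ is connected and contains $F$. This fibre meets the boundary in only one point, on $C_i$. Since $V$ is affine, each of its components passes through that point. The fibre of $z_i$ is smooth there, so $F$ is the only component.

At the point where $F$ is born, $(u_{i-1},z_i-\lambda)$ are local coordinates, and $P_i$ has a simple zero at $\lambda$. So $v_{i+1}=P_i(z_i)/u_{i-1}$ is a coordinate on $F\cap V$. The assertion on degrees follows from (2), since $u_i$ is a nonzero constant on $F$ and all $a_l\ge2$. ∎

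In particular, $\Sigma$ is finite.

### Invariance of $\Sigma$

We show that $\Sigma$ does not depend on the standard completion. Its definition is symmetric under reversion, which replaces $\beta_i$ by $\alpha_i-\beta_i$. So consider a shift.

Let $i$ be an inner index of $[p,q]$ with $\alpha_i-\beta_i\ge2$. Write $O(2)$ for a function of order at least $2$ along $C_i$. Let $(\xi,\eta)$ and $(\tilde\xi,\tilde\eta)$ be the coordinates at $o_p$ from Proposition 2.3.

We have $\tilde\eta-\eta\in(\xi)$. Since $v_{p+1}=\eta^{\alpha_{p+1}}/\xi$, equation (5) gives $\tilde\xi/\xi\in1+(\xi)$. The orders of $\xi$ and $\xi/\eta$ along $C_i$ are $\alpha_i$ and $\alpha_i-\beta_i$. Therefore $\tilde\xi/\xi$ and $\tilde\eta/\eta$ are both $1+O(2)$. By the recursion,
$$\tilde u_l/u_l=1+O(2)\qquad(p\le l\le i).$$

It follows that $\tilde v_{i+1}=v_{i+1}$ on each feather $F$ born on $C_i$. Applying (2) on $F$ gives $\tilde v_l=v_l$ on $F$ for all $i<l\le q$. So the equations defining $\Sigma$ on $F$ are unchanged.

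By (F2), $\Sigma$ is intrinsic to $V$. Hence it is $\operatorname{Aut}(V)$-invariant.

### The complement of $\Sigma$

Let $V$ be of $(-1)$-type, and let $m$ lie outside the open orbit. We must show that $m\in\Sigma$.

The orbit of $m$ is finite, so every $\mathbb G_a$-action fixes $m$. For large $M$, the field $x^M\partial_y$ defines such an action, and it is free on $\{x\ne0\}$. So $m$ lies on a feather of *every* standard completion.

By §3 we may choose the datum so that all $Q_l(c_l^\pm)\ne0$, and so that
$$(\lambda-c_p^+)Q_p'(\lambda)\ne Q_p(c_p^+)\tag{7}$$
for every outer $p<N$ and every root $\lambda$ of $Q_p$. Condition (7) excludes only finitely many values, since $Q_p(c)+(c-\lambda)Q_p'(\lambda)$ has nonzero derivative at $c=\lambda$.

Let $m$ lie on the feather $F$ belonging to a root $\lambda$ of $Q_i$. It also lies on a feather $\{z_j=\mu,\ v_{j+1}=0\}$ of the reversion, where $Q_j(\mu)=0$. We have $j\ge i$, because $z_l=c_l^+$ on $F$ for $l<i$. By Lemma 3.3(3), $i<N$. By symmetry, $j>1$.

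Now apply a shift from Lemma 3.3 with small parameter $s$. The point $m$ still lies on a feather of the reversion. These feathers are disjoint, and by Lemmas 3.2 and 4.1 their equations vary continuously. So the label $(j,\mu)$ does not change. We obtain identities of polynomials in $s$:
$$z_j^{(s)}(m)=\mu,\qquad v_{j+1}^{(s)}(m)=0.\tag{8}$$

Let $[p,q]$ and $[p',q']$ be the blocks with $p\le i<q$ and $p'<j\le q'$.

*Case 1: $j<q$ or $i>p'$.* Suppose $j<q$, and use the shift of the block $[p,q]$. By (6) and (8), $v_{j+1}(\sigma_sm)=0$ for all $s$. Since $v_{j+1}$ is nonconstant on $F$, Lemma 3.3(2) forces $\alpha_i-\beta_i\ge2$. Symmetrically, $i>p'$ forces $\beta_j\ge2$.

Either conclusion implies that $i$ and $j$ are inner indices of one block. Then both $j<q$ and $i>p'$ hold, and $m\in\Sigma$.

*Case 2: $j\ge q$ and $i\le p'$.* We derive a contradiction. Let $r$ be the largest outer index with $r\le j$, so $r>i$. Use the shift of the block $[r',r]$ ending at $r$.

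By (4), $\zeta_r=x^{-1}\prod_{l<r}Q_l(z_l)^{\alpha_l}$. This is regular along $F\cap V$, where $x$ has order $\alpha_i$. Consider the polynomials
$$U(s)=u_r^{(s)}(m)=v_r(\sigma_sm)+c_r^-(s)-c_r^+,\qquad E(s)=\zeta_r(\sigma_sm).$$
If $j=r$, then $U$ is constant by (8). If $j>r$, then by (4) and (8) the product $UE$ divides the nonzero constant $\mu$. So $U$ and $E$ are both constant in that case.

Since $c_r^-(s)$ has degree one, so does $v_r(\sigma_sm)$. Hence $\sigma_s$ translates $F$, and $i=r-1$ by Lemma 4.1.

Suppose $i$ is inner. Then $j>r$, since $j=r$ would give $i>p'$. But $E(s)=v_r(\sigma_sm)^{\alpha_i}/\lambda$ is nonconstant, a contradiction.

Suppose $i$ is outer. Put $\rho=1/\zeta_i$ and $R(z)=(z-c_i^+)Q_i(z)$, so that $v_r=R(z_i)/\rho$. Before step (a), along $C_i^\circ$,
$$\theta z_i=\kappa\rho+O(\rho^2),\qquad \theta\rho=O(\rho^2),$$
with a constant $\kappa\ne0$. Thus $\theta v_r$ equals $\kappa R'(\lambda)$ on $F$ and $\kappa R'(c_i^+)$ on $C_r$. By (7),
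$$U'(s)=\kappa\bigl(R'(\lambda)-R'(c_i^+)\bigr)\ne0.$$
This is again a contradiction. Hence $V\setminus\Sigma$ is the open orbit.

### When $\Sigma$ is empty

Let $i\le j$ be inner indices of one block, with $Q_i$ and $Q_j$ nonconstant. Then the equations $u_{i-1}=Q_i(z_i)=Q_j(z_j)=v_{j+1}=0$ have a solution. For $i=j$ this is Lemma 4.1. For $i<j$, take a zero of $Q_j(z_j)$ on a feather born on $C_i$. There $u_{j-1}\ne0$, because feathers are disjoint. So $v_{j+1}=0$ by (2).

Consider the slopes $\beta_l/\alpha_l$ of the inner indices of a block. If they all have the form $1/n$, or all have the form $1-1/n$, the block contributes nothing to $\Sigma$. These are the blocks listed in Theorem B.

For the other blocks, note that the last vector inserted between two given ones has $k_l=1$, hence $\deg Q_l\ge1$.

- If there are inner slopes on both sides of $1/2$, take for $i$ and $j$ the last ones inserted in $(0,\frac12)$ and $(\frac12,1)$.
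- Otherwise, up to reversion, some interval $(\frac1{n+1},\frac1n)$ with $n\ge2$ contains a slope. Take for $i=j$ the last one inserted there.

In both cases $\alpha_i-\beta_i\ge2$ and $\beta_j\ge2$, so $\Sigma\ne\emptyset$. ∎

## 5. Proof of Theorem C

We construct a family of data that is closed under shifts and reversion and contains no $(-1)$-completion. Let $N=19$ and
$$\alpha=(1,1,2,3,4,5,6,7,1,1,1,7,6,5,4,3,2,1,1).$$
Define a datum $\mathcal D_\tau$, for $\tau\in\mathbb C$, as follows.

| Polynomials | Constants |
|---|---|
| $Q_1=Q_{19}=z$ | $c_1^+=c_{19}^-=0$ |
| $Q_2=Q_{18}=z-1$ | $c_2^-=c_{18}^+=0,\quad c_2^+=c_{18}^-=1$ |
| $Q_{n+1}=Q_{19-n}=R_n\quad(2\le n\le7)$ | none |
| $Q_9=Q_{11}=T$ | $c_9^-=c_{11}^+=0,\quad c_9^+=c_{11}^-=1$ |
| $Q_{10}=1$ | $c_{10}^+-c_{10}^-=\tau$ |

The polynomials $T$ and $R_n$ have simple roots and will be chosen below. We require
$$R_2=1,\quad R_n(0)=1,\quad \deg R_7\ge1,\quad T\equiv1\bmod z^2,\quad T(1)\ne0.$$

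In the realization, the feathers born on $C_1$ and $C_2$ move to the points $z_2=0$ of $C_2$ and $z_9=0$ of $C_9$. Neither point is blown up, and no other feather moves. So $\mathcal D_\tau$ is the datum of a standard completion. It is not a $(-1)$-completion, since $Q_1(c_1^+)=0$. Its reversion has datum $\mathcal D_{-\tau}$.

By (F2), it suffices to choose $T$ and the $R_n$ so that every shift takes each $\mathcal D_\tau$ to some $\mathcal D_{\tilde\tau}$.

**Step 1: coordinates.** We have $z_2=y^2/x$. Put
$$\xi=\frac{x}{y(z_2-1)},\qquad t=\frac{z_2-1}{\xi}.$$
These are coordinates along $C_9^\circ$ when it is created, and $o_9=\{\xi=0,\ t=1\}$. One finds $x=\xi^4t^2(1+\xi t)$ and $y=\xi^2t(1+\xi t)$. Hence
$$\theta:=x\partial_y=\xi\bigl[(4+5\xi t)\,t\partial_t-(2+3\xi t)\,\xi\partial_\xi\bigr].$$
By (4),
$$z_{n+1}=\xi t^n(1+O(\xi)),\qquad z_9=t\prod_nR_n(z_{n+1}),\qquad \zeta_9=\xi^{-1}\prod_nR_n(z_{n+1})^n.$$

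Put $G(z)=(z-1)T(z)$ and $\varepsilon=1/\zeta_{10}=1/(\zeta_9T(z_9))$. Define
$$Z=v_{10}+\varepsilon+\varepsilon^2,\qquad\text{where } v_{10}=G(z_9)\zeta_9 .$$
The function $\theta Z$ is regular at $o_9$.

**Step 2: we arrange that $\theta Z-2$ vanishes to order at least $4$ at $o_9$.** Write $\theta Z=\sum_{e\ge0}\xi^eH_e(t)$. For any function $k(t)$,
$$\theta\bigl(\xi^{e-1}k\bigr)=\xi^e\bigl(4tk'-2(e-1)k\bigr)+O(\xi^{e+1}).$$
In particular $H_0=4tG'+2G$. Choose $T$ with $G\equiv1-t^{-1/2}\bmod(t-1)^5$. Then $T(1)=\frac12$ and $H_0\equiv2\bmod(t-1)^4$.

Write $\log R_n=\sum_{e\ge1}r_{n,e}z^e$ and $h_e=\sum_{n=3}^7r_{n,e}t^{ne}$. Modulo $\xi^{e+1}$, the coefficients $r_{n,e}$ contribute $\xi^eh_e$ to $\log z_9$ and $\xi^eth_e'/e$ to $\log(\xi\zeta_9)$. Therefore
$$H_e=4tk'-2(e-1)k+L_e,\qquad k=t\,(G'h_e+Gh_e'/e),$$
where $L_e$ depends only on $T$ and on the $r_{n,e'}$ with $e'<e$.

We now use three observations.

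- The monomials $t^{3e},\dots,t^{7e}$ form a basis modulo $(t-1)^5$, by Vandermonde's determinant.
- The map $h_e\mapsto k$ is bijective modulo $(t-1)^5$. In the basis $(t-1)^l$ it is triangular, with diagonal entries $G'(1)(1+l/e)$.
- The map $k\mapsto4tk'-2(e-1)k$ is surjective onto series modulo $(t-1)^4$.

So, for $e=1,2,3$ in turn, we can achieve $H_e\equiv0\bmod(t-1)^4$. This prescribes only finitely many jets of $T$ and the $R_n$, all at points where they do not vanish. General polynomials of large degree with these jets have simple roots.

**Step 3: the effect of a shift.** Consider the shift $y+xg(x)$. The map $\sigma$ is the time-one flow of $g(x)\theta$. The field $\theta$ vanishes at the general point of $C_9$. It also vanishes at the general point of $C_2$: in the coordinates $\rho=x/y$ and $z_2$ we have $\theta\rho=-\rho^2$ and $\theta z_2=2\rho z_2$.

By (6), $c_2^-$ and $c_9^-$ are unchanged. So the new functions are $\tilde\varepsilon=\varepsilon\circ\sigma$ and $\tilde Z=Z\circ\sigma$.

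After blowing up $o_9$, the pair $(\varepsilon,Z)$ is a coordinate system along $C_{10}^\circ$. There $x=O(\varepsilon^4)$ and $\theta\varepsilon=O(\varepsilon)$. By Step 2, $\theta Z=2+O(\varepsilon^4)$. Integrating the flow gives
$$\tilde Z=Z+2g(0)+O(\varepsilon^4).\tag{9}$$

Let $\Gamma$ be the germ $\{Z=\tau\}$ at $o_{10}$. We have $\zeta_{11}=1/\varepsilon$, and (4) gives along $\Gamma$:
$$\begin{gathered}u_{10}=-\varepsilon-\varepsilon^2,\qquad v_{11}=-1-\varepsilon,\qquad z_{11}=-\varepsilon,\qquad z_{19-n}=O(\varepsilon^{n-1}),\\ v_{18}=-1+O(\varepsilon^2),\qquad z_{18}=O(\varepsilon^2),\qquad v_{19}=O(\varepsilon).\end{gathered}\tag{10}$$
The estimate for $v_{18}$ uses $R_2=1$ and $T\equiv1\bmod z^2$. So $\Gamma$ passes through the four successive infinitely near points $o_{10}$, $o_{11}$, $o_{18}$ and $\Lambda_{19}$.

Put $\tilde\tau=\tau+2g(0)$. By (9), the germ $\tilde\Gamma=\{\tilde Z=\tilde\tau\}$ has contact at least $4$ with $\Gamma$. It therefore passes through the same four points.

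At the first point, $\tilde v_{10}=\tilde\tau$, so $c_{10}^+-\tilde c_{10}^-=\tilde\tau$. The functions $\tilde z_{11}$, $\tilde z_{18}$, $\tilde z_{19}$ vanish at the other three points respectively. Repeating the computation (10) along $\tilde\Gamma$ now gives, in turn,
$$\tilde c_{11}^-=1,\qquad\tilde c_{18}^-=1,\qquad\tilde c_{19}^-=0.$$
The shifted datum is $\mathcal D_{\tilde\tau}$. ∎

## 6. Proof of Theorem D

Let $\mathfrak g$ be the Lie algebra generated by the complete algebraic vector fields on $W$. Recall that if $\partial$ is complete and $\partial^2f=0$, then $f\partial$ is complete.

Let $\partial,\delta$ be vector fields. Suppose that $\sum_kA_kB_k=0$ and $\delta B_k=0$ for all $k$. Expanding the brackets gives
$$\sum_k[A_k\partial,\,B_k\delta]=\Bigl(\sum_kA_k\,\partial B_k\Bigr)\delta=-\Bigl(\sum_kB_k\,\partial A_k\Bigr)\delta.\tag{11}$$

Call a subalgebra $B\subset\mathcal O(W)$ *good* if its fraction field is $\mathbb C(W)$ and $B\partial\subset\mathfrak g$ for some vector field $\partial\ne0$.

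Let $\operatorname{SAut}(W)$ be the group generated by all $\mathbb G_a$-actions. We use the following results from [AFKKZ, Theorem 0.1, Theorem 1.15, Corollary 4.3].

- $\operatorname{SAut}(W)$ acts transitively on $W$ and on $W^2\setminus\Delta$, where $\Delta$ is the diagonal.
- For locally closed $Y,Y'\subset W^2\setminus\Delta$, some $g\in\operatorname{SAut}(W)$ satisfies $\dim(Y\cap gY')\le\dim Y+\dim Y'-2n$.
- The stabilizer of a point acts on its tangent space through the full special linear group.

**Step 1.** *There are a locally nilpotent field $\partial\ne0$ and a complete field $\delta\ne0$ whose kernels together generate $\mathbb C(W)$.*

If $n=2$, then $W$ is $\mathbb A^2$, where this is clear, or a Gizatullin surface. In the second case take
$$\partial=x^M\partial_y,\qquad \delta=P_1(y)^Mx\partial_x,\qquad M\gg0.$$
Since $P_1(y)=xv_2$, both fields are regular and vanish on $\{x=0\}$. Both are complete on $\{x\ne0\}=\mathbb C^*\times\mathbb C$. Their kernels contain $x$ and $y$ respectively.

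If $n\ge3$, take any locally nilpotent $\partial\ne0$. It has a principal invariant open set $W_0\cong W_1\times\mathbb A^1$, where $\mathcal O(W_1)$ is a localization of $\ker\partial$. Let $Y\subset W^2\setminus\Delta$ be the set of pairs of distinct points of $W_0$ in one orbit. Then $\dim Y=n+1$.

Choose $g$ with $\dim(Y\cap gY)\le2<n$, and put $\delta=g_*\partial$. A general point of $W$ is not the first entry of any pair in $Y\cap gY$. So the two quotient maps define a generically injective map $W_0\cap gW_0\to W_1\times W_1$. This map is birational onto its image, which proves the claim.

**Step 2.** *The algebra $B$ generated by $\ker\partial$ and $\ker\delta$ is good.*

Choose $s$ with $\partial s\ne0$ and $\partial^2s=0$. Choose $0\neq b\in B$ with $sb\in B$. For $h\in B$ write
$$hb=\sum f_kg_k,\qquad hsb=\sum f_l'g_l',$$
with $f_k,f_l'\in\ker\partial$ and $g_k,g_l'\in\ker\delta$. Apply (11) to the relation
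$$\sum(sf_k)g_k-\sum f_l'g_l'=0.$$
Every field in the brackets is complete. Hence $hb\,\partial(s)\,\delta\in\mathfrak g$ for all $h\in B$.

**Step 3.** *If $B$ is good and $f$ lies in the kernel of a complete field $\delta\ne0$, then $B[f]$ is contained in a good algebra.*

We may assume that $f$ is nonconstant. Let $B\partial\subset\mathfrak g$ with $\partial\ne0$, and suppose first that $\partial f\ne0$. Choose $0\ne b\in B$ with $bf\in B$. For $h\in B$ and $k\ge0$, apply (11) to
$$(hb)f^{k+1}-(hbf)f^k=0.$$
This gives $hf^k\,b\,\partial(f)\,\delta\in\mathfrak g$. So $B[f]$ is good, with a nonzero multiple of $\delta$ as its field.

Now suppose $\partial f=0$. By flexibility there is a locally nilpotent $\delta'$ with $\delta'f\ne0$. It is not proportional to $\partial$, and its kernel has transcendence degree $n-1$. So there is $f'\in\ker\delta'$ with $\partial f'\ne0$. By the first case, $B[f']$ is good with a multiple of $\delta'$ as its field. The first case then applies to $B[f']$ and $f$.

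**Step 4: conclusion.** The integrality hypothesis also holds when $n=2$. This is clear for $\mathbb A^2$. For a Gizatullin surface it follows from Proposition 2.4, since $z_0$ and $z_{N+1}$ lie in kernels of nonzero locally nilpotent fields.

Finitely many applications of Step 3 therefore give a good algebra $B$ over which $\mathcal O(W)$ is finite. The extension is birational, so $B$ contains a nonzero ideal of $\mathcal O(W)$, namely the conductor. Hence $\mathfrak g$ contains a nonzero $\mathcal O(W)$-submodule.

By [KK1, Theorem 1], a homogeneous affine manifold has the algebraic density property if $\mathfrak g$ contains a submodule whose values at some point generate the tangent space under the stabilizer. Here every nonzero tangent vector does so. This proves the main assertion.

For a homogeneous Gizatullin surface, the locally nilpotent fields belonging to $z_0$ and $z_{N+1}$ span the tangent space at a general point. By homogeneity the surface is flexible, so the theorem applies.

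Finally, suppose $\mathrm{SL}_2$ acts nontrivially on $W$. Then $n\ge2$, and $\mathcal O(W)$ is spanned by translates of highest weight vectors. Each of these is killed by a nonzero locally nilpotent field, so the integrality hypothesis holds. ∎

## References

[ADFHK] R. Andrist, J. Draisma, G. Freudenburg, G. Huang, F. Kutzschebauch, *A criterion for the algebraic density property of affine $SL_2$-manifolds*, arXiv:2502.13903.

[AFHKS] R. Andrist, G. Freudenburg, G. Huang, F. Kutzschebauch, J. Schott, *A criterion for the density property of Stein manifolds*, arXiv:2308.07015.

[AFKKZ] I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch, M. Zaidenberg, *Flexible varieties and automorphism groups*, Duke Math. J. 162 (2013).

[AKP] R. Andrist, F. Kutzschebauch, P.-M. Poloni, *The density property for Gizatullin surfaces of type $[[0,0,-r_2,-r_3]]$*, arXiv:1510.08771.

[An] R. Andrist, *The density property for Gizatullin surfaces with reduced degenerate fibre*, arXiv:1701.03373.

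[BD1] J. Blanc, A. Dubouloz, *Automorphisms of $\mathbb A^1$-fibered affine surfaces*, Trans. Amer. Math. Soc. 363 (2011).

[BD2] J. Blanc, A. Dubouloz, *Affine surfaces with a huge group of automorphisms*, Int. Math. Res. Not. (2015).

[Ch] J. Christophersen, *On the components and discriminant of the versal base space of cyclic quotient singularities*, in Singularity Theory and its Applications I, Springer, 1991, 81–92.

[DG] V. Danilov, M. Gizatullin, *Automorphisms of affine surfaces I, II*, Math. USSR Izv. 9 (1975), 493–534; 11 (1977), 51–98.

[Do] F. Donzelli, *Algebraic density property of Danilov–Gizatullin surfaces*, arXiv:1009.4209.

[FKZ1] H. Flenner, S. Kaliman, M. Zaidenberg, *Completions of $\mathbb C^*$-surfaces*, arXiv:math/0511282.

[FKZ2] H. Flenner, S. Kaliman, M. Zaidenberg, *Smooth affine surfaces with non-unique $\mathbb C^*$-actions*, J. Algebraic Geom. 20 (2011); arXiv:0809.0651.

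[FKZ3] H. Flenner, S. Kaliman, M. Zaidenberg, *Deformation equivalence of affine ruled surfaces*, arXiv:1305.5366.

[Gi] M. Gizatullin, *Quasihomogeneous affine surfaces*, Math. USSR Izv. 5 (1971), 1057–1081.

[KK1] S. Kaliman, F. Kutzschebauch, *Criteria for the density property of complex manifolds*, Invent. Math. 172 (2008).

[KK2] S. Kaliman, F. Kutzschebauch, *Density property for hypersurfaces $UV=P(\bar X)$*, Math. Z. 258 (2008).

[Ko1] S. Kovalenko, *Transitivity of automorphism groups of Gizatullin surfaces*, arXiv:1304.7116.

[Ko2] S. Kovalenko, *Smooth non-homogeneous Gizatullin surfaces*, arXiv:1311.3823.
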